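\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\mathsf d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Nonradial Pulsations of Relativistic Stars\\ That Emit No Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear pulsations of static, spherical perfect fluid stars in general relativity. A pulsation of angular degree $\ell\ge2$ is normally damped by gravitational radiation. We prove that the damping can vanish exactly. For each $\ell\ge2$, a dense set of central densities gives stars with a mode of real frequency in which the surface moves while the exterior metric is unperturbed. The result covers the ideal neutron gas, polytropes of non-integer index below three, and a broad class of stars with positive surface density. It requires neither a weak field nor the neglect of any metric perturbation. The modes are the zeros of a planar map, whose high-frequency limit is determined by the times that sound and light take to cross the star. We also show that, for all but countably many central densities, each $\ell$ admits at most finitely many such frequencies.
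\end{abstract}

\noindent\textbf{Keywords:} Relativistic stars, Einstein--Euler equations, Gravitational radiation, Bound states in the continuum, Poincar\'e--Miranda theorem

\section{Introduction}

When a spherical star in general relativity oscillates with angular degree $\ell\ge2$, its fluid is coupled to gravitational waves. The normal modes of Newtonian theory then become quasinormal modes, whose complex frequencies record the loss of energy \cite{TC,LD,KS}. This loss is the reason one might expect perturbations without spherical symmetry to decay; see, for example, the discussion in \cite[Section 1.2]{FS}. A basic question is whether radiation acts on every such mode. A mode of real nonzero frequency that does not radiate would be a bound state in the continuum (BIC) of the linearized Einstein--Euler system.

The evidence so far has been Newtonian or numerical. In the homogeneous compressible Newtonian sphere \cite{Pekeris}, the pressure modes are orthogonal to Kelvin's mode and therefore have no mass multipole moment. The closest relativistic work is that of Andersson and Kokkotas \cite{AK}. They found sharp minima in the damping of pressure modes of very dense, radially unstable polytropes, with values that their code could not distinguish from zero. Strongly suppressed damping has recently been computed for two-fluid stars as well \cite{Zheng}. A computation of finite precision cannot separate a small damping rate from a vanishing one. We know of no proof that an exactly nonradiating mode exists for any relativistic fluid star.

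BICs are better understood in other wave problems. One way to produce them is to let the waves from two sources cancel, as for water waves \cite{McIver} and acoustic waveguides \cite{CP}. They can be certified topologically, as crossings of two curves \cite{PE} or as zeros of a finite-dimensional map with nonzero degree \cite{LZ}. We use both of these ideas.

We fix an analytic barotropic equation of state, with a gaseous surface of non-integer index or with a liquid surface, and vary the central enthalpy $h_c$. Let $T$ and $T_s$ be the times that light and sound need to travel from the center to the surface. We construct a continuous map $\cP$ from the $(\omega,h_c)$-plane to $\mathbb R^2$ whose zeros are exactly the nonradiating modes of high frequency $\omega$. We prove that
\[
\cP=\bigl(\sin(\omega T_s-\ell\pi/2-\phi_0),\ \sin(\omega T-\ell\pi/2)\bigr)+o(1),\qquad \omega\to\infty,
\]
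with an explicit constant $\phi_0$. The first component gives the familiar quantization rule for sound waves \cite{Tassoul}. The second has a simple interpretation. The surface emits one gravitational wave outward and another inward, and the inward wave can cancel the outward one after passing through the center. Since $T/T_s$ varies with $h_c$, both components vanish simultaneously in every interval of central enthalpies (Theorem \ref{thm:main} and Corollary \ref{cor:dense}). At high frequency these zeros are isolated (Theorem \ref{thm:discrete}).

The main difficulty is that the emission is very weak. For a gaseous surface of index $n$, its amplitude is of order $\omega^{-3n-5/2}$ in our normalization, and all potentially larger contributions must be shown to cancel. We separate the two kinds of waves to high order and compute the surviving coefficient. It is a nonzero multiple of $1/\Gamma(-n)$.

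Section 2 specifies the stars and the modes. Section 3 reduces the problem to two ordinary differential equations, which Section 4 decouples. Section 5 estimates the solutions issuing from the center and from the surface, and Section 6 matches them. Examples and remaining questions follow in Sections 7 and 8.

\section{Problem formulation and notation}

We use units with $G=c=1$. The pressure $p$ and energy density $\rho$ are functions of the enthalpy $h=\int_0^p dp/(\rho+p)$, so that $\rho=dp/dh-p$. We assume that
\begin{equation}\label{eos}
p=h^{n+1}p_*(h),\qquad 0\le h<\bar h,
\end{equation}
where $n\ge0$ and $p_*$ is positive and real-analytic on $[0,\bar h)$. The squared sound speed $\sigma=dp/d\rho$ is assumed to satisfy $0<\sigma<1$ for $0<h<\bar h$. Throughout, one of the following holds.
\begin{itemize}
\item \textbf{Case I (gaseous surface).} The index $n>0$ is not an integer. Then $\rho$ vanishes like $h^n$, and $\sigma=h/n+O(h^2)$ is analytic at $h=0$. We set $\mu=n+1$.
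\item \textbf{Case II (liquid surface).} The index is $n=0$, so that $\rho(0)>0$. The function $\sigma$ is not constant, $0<\sigma(0)<1$, and $\sigma(0)\ne3/5$. We set $\mu=1/2$.
\end{itemize}

The static star with central enthalpy $h_c\in(0,\bar h)$ has metric $-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega^2$, where
\begin{equation}\label{tov}
e^{-\lambda}=1-\frac{2m}r,\qquad m_r=4\pi r^2\rho,\qquad h_r=-\frac{\nu_r}2=-e^\lambda\frac{m+4\pi r^3p}{r^2}.
\end{equation}
We assume that $h$ vanishes at a finite radius $R$ for every $h_c\in(0,\bar h)$. This is automatic when $n<3$ \cite{RS,RR}. With $M=m(R)$, we normalize time by $e^\nu=(1-2M/R)e^{-2h}$.

Fix $\ell\ge2$, put $L=\ell(\ell+1)$, and let $Y$ be a real spherical harmonic of degree $\ell$. In Regge--Wheeler gauge, a polar perturbation of the metric is the real part of
\begin{equation}\label{metric}
e^{i\omega t}Y\bigl[H(e^\nu dt^2+e^\lambda dr^2)+2i\omega B\,dt\,dr+Kr^2d\Omega^2\bigr],\qquad H=\chi+K .
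\end{equation}
Apart from the factor $e^{i\omega t}$, the fluid has radial displacement $\xi Y$, angular displacement $r^{-2}\xi_\perp\nabla_{S^2}Y$, pressure perturbation $\delta p\,Y$ and density perturbation $\sigma^{-1}\delta p\,Y$. The linearized Einstein--Euler equations \cite{TC,LD} take the form
\begin{align}
\omega^2B&=-e^\nu(\chi_r+\nu_rH),\label{e1}\\
8\pi(\rho+p)e^\lambda\xi&=K_r-\frac\chi r-\frac{\nu_r}2K-\frac{L}{2r^2}B,\label{e2}\\
8\pi\,\delta p&=e^{-\lambda}\Bigl(\frac{\nu_r}2K_r+\frac{\chi_r}r\Bigr)+\omega^2e^{-\nu}K+\frac{L-2}{2r^2}\chi+\Bigl(\frac{4m}{r^3}+8\pi p\Bigr)H,\label{e3}\\
\omega^2e^{-\nu}\xi_\perp&=\frac{\delta p}{\rho+p}-\frac H2,\label{e4}\\
16\pi(\rho+p)e^\lambda\xi_\perp&=e^\lambda(H+K)-B_r-\tfrac12(\nu_r-\lambda_r)B,\label{e5}\\
-\frac{8\pi\,\delta p}\sigma&=e^{-\lambda}\Bigl[K_{rr}+\Bigl(\frac2r-\frac{\lambda_r}2\Bigr)K_r-\frac{\chi_r}r\Bigr]-\frac L{r^2}K-\frac{L+2}{2r^2}\chi+8\pi\rho H.\label{e6}
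\end{align}
Equation \eqref{e4} is the angular Euler equation. The others are the $(r,\theta)$, $(t,r)$, $(r,r)$, $(t,\theta)$ and $(t,t)$ Einstein equations. The trace-free angular equation is built into \eqref{metric}. The angular trace equation and the remaining Euler equations follow from the Bianchi identities.

At the surface, the Lagrangian pressure perturbation $\Delta p=\delta p+\xi p_r$ must vanish. The junction conditions require continuity of
\begin{equation}\label{junction}
K,\qquad \chi,\qquad \chi_r,\qquad B,\qquad K_r-8\pi\rho e^\lambda\xi;
\end{equation}
see \cite[Eqs.~(63)--(68)]{MG}.

\begin{definition}
A \emph{nonradiating mode} of degree $\ell$ and frequency $\omega>0$ is a nonzero solution of \eqref{e1}--\eqref{e6} in the star such that:
\begin{enumerate}
\item[(i)] $K/r^\ell$ and $\chi/r^{\ell+2}$ are analytic functions of $r^2$ near the center;
\item[(ii)] $\xi$ and $\xi_\perp$ are bounded, and $\Delta p/(\rho+p)\to0$ as $r\to R$;
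\item[(iii)] all the quantities \eqref{junction} tend to zero as $r\to R$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (i) makes the perturbation smooth at the center. Condition (iii) says that it matches the zero perturbation of the Schwarzschild exterior. Any solution with neither incoming nor outgoing waves has this property, because its Zerilli function vanishes. The Regge--Wheeler gauge is completely fixed for $\ell\ge2$, so a nonradiating mode is never pure gauge.
\end{remark}

We use the coordinates
\[
x=\int_0^re^{(\lambda-\nu)/2}dr,\qquad s=\int_0^x\sigma^{-1/2}dx,
\]
and a prime always means $d/dx$. Let $T$ and $T_s$ be the values of $x$ and $s$ at the surface, and set
\[
z=T-x,\qquad \tau=T_s-s,\qquad \vartheta=T/T_s\in(0,1).
\]
Estimates are uniform for $h_c$ in a given compact interval $I\subset(0,\bar h)$. We fix $h_1\in(0,\min I)$ and write $x_1,z_1,s_1,\tau_1$ for the coordinates of the point where $h=h_1$.

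\section{The pulsation problem in the interior}

\subsection{Reduction to two equations}

Set $S=e^\nu\chi/r$ and $F=rK$. Equations \eqref{e1}--\eqref{e4} express $B,\xi,\delta p,\xi_\perp$ in terms of $S$ and $F$. After substitution, \eqref{e5} and \eqref{e6} become
\begin{align}
S''+(\omega^2-V)S&=qF,\label{S}\\
\sigma F''+\omega^2F&=b_1F+b_2F'+b_3S+b_4S',\label{F}
\end{align}
with the coefficients
\begin{equation}\label{coef}
\begin{gathered}
V=e^\nu\Bigl[\frac L{r^2}-\frac{2m}{r^3}-4\pi(\rho+3p)\Bigr],\qquad q=-\frac{4e^{2\nu}}{r^5}Q,\\
Q=\frac{(m+4\pi r^3p)^2}{r-2m}+4\pi r^3\rho-3m,\\
b_1=e^\nu\Bigl[\sigma\Bigl(\frac L{r^2}+\frac m{r^3}-12\pi\rho\Bigr)-\frac{3m}{r^3}-4\pi p\Bigr],\qquad b_2=(1-\sigma)h',\\
b_3=-\tfrac12(1-\sigma)L+\sigma\bigl[2e^{-\lambda}-8\pi r^2(\rho+p)\bigr],\qquad b_4=-(1-\sigma)re^{-(\nu+\lambda)/2}.
\end{gathered}
\end{equation}
This is the system of Ipser and Price \cite{IP}, in the form of \cite[Eqs.~(14) and (19)]{AAKS}.

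We call a solution \emph{regular} if $S/x^{\ell+1}$ and $F/x^{\ell+1}$ are even and analytic near $x=0$. We call it a \emph{surface solution} if
\begin{equation}\label{surf}
S,\ S',\ F\to0\quad\text{and}\quad F'=O(z^n)\qquad\text{as }z\to0 .
\end{equation}

\begin{lemma}\label{lem:reduce}
The nonradiating modes are the nonzero regular surface solutions of \eqref{S}--\eqref{F}.
\end{lemma}
\begin{proof}
Regularity is condition (i). For a nonradiating mode, (iii) gives $S,S',F\to0$. Since $\xi$ is bounded, \eqref{e1} and \eqref{e2} give $|F'|\le C(z^n+|F|+|S|+|S'|)$. Together with \eqref{S} and Gronwall's inequality, this proves \eqref{surf}.

Conversely, \eqref{surf} and \eqref{S} show that $K,\chi,\chi_r,B$ are $O(z^{n+1})$. Equations \eqref{e2} and \eqref{e3} then give
\begin{equation}\label{xi}
8\pi(\rho+p)e^\lambda\xi=K_r+O(z^{n+1}),\qquad 8\pi\,\delta p=\tfrac12e^{-\lambda}\nu_rK_r+O(z^{n+1}).
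\end{equation}
Now $\rho+p\asymp z^n$ and $p_r=-(\rho+p)\nu_r/2$. Hence $\xi$ and $\xi_\perp$ are bounded, $\Delta p=O(z^{n+1})$, and (iii) holds.
\end{proof}

\subsection{Dependence on the central enthalpy}

Near the center, the usual majorant argument for \eqref{tov} shows that $h$ and $m/r^3$ are analytic in $(r^2,h_c)$. In particular $Q=O(r^5)$. Thus, as functions of $x$ near $0$,
\begin{equation}\label{parity}
\sigma,\ q,\ b_3,\ V-L/x^2,\ b_1-\sigma V\ \text{ are even and analytic};\qquad b_2,\ b_4\ \text{ are odd and analytic}.
\end{equation}
Away from the center, we may take $h$ as the independent variable in \eqref{tov}. The right-hand sides are then continuous in $h\ge0$ and analytic in $(r,m)$. Therefore $r$ and $m$ extend holomorphically in $h_c$, uniformly down to $h=0$.

\begin{lemma}\label{lem:times}
The function $\vartheta(h_c)$ is analytic and not constant. In Case II, $Q(R)$ is analytic in $h_c$ and does not vanish identically.
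\end{lemma}
\begin{proof}
Analyticity follows from the preceding discussion, since $\sigma^{-1/2}=O(h^{-1/2})$ is integrable in $h$. The number $1/\vartheta$ is the mean of $\sigma^{-1/2}$ over $0<x<T$. In Case I it tends to infinity as $h_c\to0$. In Case II it tends to $\sigma(0)^{-1/2}$. It differs from this limit for small $h_c$, because $\sigma(h)-\sigma(0)$ has a strict sign for small $h>0$.

In Case II, write $\rho_0=\rho(0)$. As $h_c\to0$ we have $R\to0$ and
\[
h=\tfrac{2\pi}3\rho_0(R^2-r^2)+O(R^4),\qquad \rho=\rho_0+\rho_0h/\sigma(0)+O(h^2).
\]
Integrating to obtain $M$ gives
\[
Q(R)=16\pi^2\rho_0^2R^5\Bigl(\frac19-\frac1{15\sigma(0)}\Bigr)+O(R^7).
\]
The leading coefficient is nonzero because $\sigma(0)\ne3/5$.
\end{proof}

We call a compact interval $I\subset(0,\bar h)$ of positive length \emph{admissible} if we are in Case I, or if $Q(R)\ne0$ throughout $I$. Every open interval contains an admissible one. From now on, $I$ is admissible.

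Let $w=(\rho+p)e^{-2h}$. Then $w'/w=b_2/\sigma$, and $w\asymp h^n$ near the surface.

\begin{lemma}\label{lem:spaces}
For every $\omega\in\mathbb C$, the regular solutions form a two-dimensional space, parametrized by the leading coefficients of $S$ and $F$. The surface solutions form a one-dimensional space, parametrized by $\lim_{z\to0}F'/w$. With these parameters fixed, the Cauchy data at $x_1$ are entire in $\omega$ and analytic in $h_c$. A nonzero surface solution has $\xi(R)\ne0$.
\end{lemma}
\begin{proof}
By \eqref{parity}, the leading coefficients determine a unique formal series. The system for $(S,xS',F,xF')$ has a singularity of the first kind at $0$, so the series converges \cite[Chapter 4]{CL}. The majorant estimates are locally uniform in complex values of the parameters.

At the surface, put $\hat F=F'/w$. Equation \eqref{F} becomes
\[
\hat F'=(\sigma w)^{-1}\bigl[(b_1-\omega^2)F+b_3S+b_4S'\bigr].
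\]
Integrate this equation, $F'=w\hat F$, and \eqref{S} from the surface, using $h$ as the variable. We obtain a Volterra system for the bounded unknowns $\hat F$ and $h^{-n-1}(F,S,S')$. It is uniquely solvable for each value of $\hat F$ at $h=0$, and its Picard iterates converge locally uniformly in the complex parameters. The last assertion follows from \eqref{xi}.
\end{proof}

\subsection{Comparison with Bessel functions}

Put $W=\sigma^{1/4}w^{1/2}$ and $F=Wu$. Since $\sigma F''-b_2F'=W^2(W^{-2}F_s)_s$, equation \eqref{F} is equivalent to
\begin{equation}\label{u}
u_{ss}+(\omega^2-U)u=W^{-1}(b_3S+b_4S'),\qquad U=b_1+W(1/W)_{ss}.
\end{equation}
The potential satisfies
\begin{equation}\label{U}
U=\frac L{s^2}+O(1)\ \text{ on }(0,x_1],\qquad U=\frac{\mu^2-1/4}{\tau^2}+O(1)\ \text{ on }[x_1,T),
\end{equation}
and $W\asymp\tau^{\mu-1/2}$ on $[x_1,T)$. At the center this follows from \eqref{parity}, and at a liquid surface it is immediate.

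At a gaseous surface, $(\sqrt h)_\tau=\frac12\sqrt{\sigma/h}\,|h'|$ is a positive $C^1$ function of $h$, and $W$ is $h^{n/2+1/4}$ times a positive analytic function of $h$. This gives \eqref{U}. It also gives positive constants $\kappa$ and $W_0$, depending analytically on $h_c$, such that
\begin{equation}\label{edge}
\sigma=\kappa z(1+O(z)),\qquad \tau=2\sqrt{z/\kappa}\,(1+O(z)),\qquad W=W_0\tau^{n+1/2}(1+O(z)).
\end{equation}

The next estimate is of a standard type \cite{Olver}. Let $\omega$ lie in the half-strip
\[
\Sigma=\{\operatorname{Re}\omega\ge\omega_0,\ |\operatorname{Im}\omega|\le1\},
\]
where $\omega_0$ is large. For $a\ge1/2$, and $y$ in a bounded interval $(0,y_1]$, define
\[
\jmath_a(y)=\sqrt{\frac{\pi\omega y}2}\,J_a(\omega y),\qquad \dd(y)=\frac{|\omega|y}{1+|\omega|y},\qquad \|g_1,g_2\|_a=\sup_y\frac{|g_1|+\dd\,|g_2/\omega|}{\dd^{a+1/2}}.
\]
For $y$ bounded away from zero, $\jmath_a=\sin(\omega y-a\pi/2+\pi/4)+O(1/|\omega|)$, and the corresponding formula holds for $\omega^{-1}\partial_y\jmath_a$.

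\begin{lemma}\label{lem:bessel}
Suppose that $\|g_1,g_2\|_a<\infty$ and
\[
\partial_yg_1=g_2+e_1,\qquad \partial_yg_2=\Bigl(\frac{a^2-1/4}{y^2}-\omega^2\Bigr)g_1+e_2,\qquad |e_1|+|e_2/\omega|\le E\,\dd^{a+1/2}.
\]
Then $c=\lim_{y\to0}g_1/\jmath_a$ exists, and $\|g_1-c\jmath_a,\ g_2-c\,\partial_y\jmath_a\|_a\le CE$.
\end{lemma}
\begin{proof}
Use variation of constants with $\jmath_a$ and $\tilde\jmath_a=\sqrt{\pi\omega y/2}\,Y_a(\omega y)$, where $Y_a$ is the Bessel function of the second kind. Their Wronskian is $\omega$, and
\[
|\jmath_a|+\dd|\partial_y\jmath_a/\omega|\le C\dd^{a+1/2},\qquad |\tilde\jmath_a|+\dd|\partial_y\tilde\jmath_a/\omega|\le C\dd^{1/2-a}.
\]
The coefficients of $\jmath_a$ and $\tilde\jmath_a$ therefore have derivatives bounded by $CE$ and $CE\dd^{2a}$, respectively. The second coefficient vanishes at $y=0$ because the norm is finite. Since $\dd$ is increasing, integration proves the claim.
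\end{proof}

\section{Separation of gravitational waves from sound waves}

We now remove $F$ from \eqref{S} to high order. This is a form of the classical block diagonalization of linear systems \cite{Wasow}, arranged so that it can be controlled at both singular endpoints.

\subsection{The change of variables}

Put $\epsilon=\omega^{-2}$ and fix an integer $N\ge2n+4$. Given two functions $\alpha$ and $\beta$, define in turn
\begin{gather*}
\hat b_2=b_2-\sigma(\epsilon b_3\alpha+b_4\beta),\qquad Dv=(\sigma v)'+\hat b_2v,\\
A_1=\sigma\beta-\epsilon D\alpha,\qquad A_2=-\sigma\alpha-D\beta+\epsilon\sigma V\alpha,\qquad \hat b_1=b_1-b_3A_1-b_4A_2 .
\end{gather*}
The new unknowns are
\begin{equation}\label{new}
\Psi=S+A_1F+\epsilon\sigma\alpha F',\qquad \Pi=S'+A_2F+\sigma\beta F'.
\end{equation}
With $\Xi=b_3\Psi+b_4\Pi$, equation \eqref{F} reads
\begin{equation}\label{Fnew}
\sigma F''+\omega^2F=\hat b_1F+\hat b_2F'+\Xi.
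\end{equation}
Differentiate \eqref{new} and use \eqref{S} and \eqref{Fnew}. The definitions of $A_1$ and $A_2$ make the remaining terms in $F'$ cancel, and we obtain
\begin{equation}\label{dec}
\Psi'=\Pi+\epsilon\alpha\,\Xi+R_1F,\qquad \Pi'=(V-\omega^2)\Psi+\beta\,\Xi+R_2F,
\end{equation}
where
\begin{align}
R_1={}&-(1-\sigma)\alpha+(\sigma\beta)'+D\beta+\epsilon\bigl[(\hat b_1-\sigma V)\alpha-(D\alpha)'\bigr],\label{R1}\\
R_2={}&-\epsilon^{-1}(1-\sigma)\beta+q-(\sigma\alpha)'-D\alpha-(D\beta)'\notag\\
&+(\hat b_1-\sigma V)\beta+\epsilon\bigl[(\sigma V\alpha)'+VD\alpha\bigr].\label{R2}
\end{align}

\begin{lemma}\label{lem:dec}
There are unique polynomials $\alpha=\sum_{j=1}^N\alpha_j\epsilon^j$ and $\beta=\sum_{j=1}^N\beta_j\epsilon^j$ such that $R_1$ is divisible by $\epsilon^{N+1}$ and $R_2$ by $\epsilon^N$. They satisfy $\beta_1=q/(1-\sigma)$. Near the center, the coefficients of $\alpha$ and $R_1$ are odd and analytic, while those of $\beta$, $A_1$, $xA_2$ and $R_2$ are even and analytic.
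\end{lemma}
\begin{proof}
Since $\sigma<1$, the coefficient of $\epsilon^{j-1}$ in \eqref{R2} determines $\beta_j$ from the terms of index less than $j$. The coefficient of $\epsilon^j$ in \eqref{R1} then determines $\alpha_j$.

We prove the parity statements by induction, using \eqref{parity}. If $\alpha$ is odd and $\beta$ is even, then $\hat b_2$ is odd, and $A_1$, $xA_2$ and $\hat b_1-\sigma V$ are even. All of them are analytic. The only term that could be singular is the last bracket of \eqref{R2}. The part $L/x^2$ of $V$ contributes to it
\[
\frac{2L}x\Bigl(\frac{\sigma\alpha}x\Bigr)'+\frac{L\hat b_2\alpha}{x^2},
\]
which is even and analytic.
\end{proof}

We use these $\alpha$ and $\beta$ from now on. Away from a gaseous surface, they are $O(|\epsilon|)$, and $R_1,R_2=O(|\epsilon|^N)$.

\subsection{Behavior at a gaseous surface}

In this subsection we are in Case I and $\omega$ is real. We compare the coefficients with smooth ones on a short interval $0\le z\le z_0$. Let $r^0(z)$ and $h^0(z)$ solve the equilibrium equations with $\rho=p=0$ and $m=M$, starting from $r^0=R$ and $h^0=0$. Set $\sigma^0=\sigma(h^0)$. Define $V^0,q^0,b_i^0$ by inserting these functions, with $\rho=p=0$ and $m=M$, in \eqref{coef}. The recursion of Lemma \ref{lem:dec} then gives $\alpha^0,\beta^0,A_i^0,R_i^0$, whose coefficients are smooth up to $z=0$.

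Write $v\in\cS^a$ if $|\partial_z^kv|\le C_kz^{a-k}$ on $(0,z_0]$ for all $k$. For a polynomial $v=\sum v_j\epsilon^j$, write $v\in\cS^a_\epsilon$ if $v_j\in\cS^{a-j}$ for all $j$. We say that a quantity $v$ has \emph{weight} $a$ if
\[
v^0\in\cS^a_\epsilon\qquad\text{and}\qquad v-v^0\in\cS^{a+n}_\epsilon .
\]
Weights add under multiplication and drop by one under differentiation. Finally, let
\[
\zeta=\omega^2z/\kappa .
\]
On $\zeta\ge1$, an element of $\cS^a_\epsilon$ that is divisible by $\epsilon^k$ is $O(z^a\zeta^{-k})$, as are all its derivatives with respect to $\log z$.

\begin{lemma}\label{lem:weights}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sigma-\sigma^0\in\cS^{n+2}$ and $b_2-b_2^0\in\cS^{n+1}$. The other coefficients in \eqref{S}--\eqref{F} differ from their smooth counterparts by elements of $\cS^n$. Moreover,
\[
q-q^0=q_*z^n+O(z^{n+1}),\qquad q_*=-\frac{16\pi}{R^2}\Bigl(1-\frac{2M}R\Bigr)^2\lim_{z\to0}\frac\rho{z^n}\ne0 .
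\]
\item[(ii)] $\alpha$, $\beta$ and $A_2$ have weight $1$, and $A_1$, $\sigma\alpha$ and $\sigma\beta$ have weight $2$.
\item[(iii)] If $x\ge x_1$ and $\zeta\ge1$, then
\[
|\alpha|+|\beta|\le C\epsilon,\qquad |R_2|+\omega|R_1|\le Cz^n\zeta^{1-N}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In the variable $z$, the equilibrium equations are
\[
r_z=-e^{(\nu-\lambda)/2},\qquad m_z=4\pi r^2\rho\,r_z,\qquad h_z=e^{(\nu+\lambda)/2}\,\frac{m+4\pi r^3p}{r^2}.
\]
We have $h\asymp z$. Repeated differentiation gives $h\in\cS^1$, $\rho\in\cS^n$, and $p,\,m-M\in\cS^{n+1}$. The equations for $r$ and $h$ do not contain $\rho$. Subtracting the equations for $r^0$ and $h^0$ therefore gives $r-r^0,\,h-h^0\in\cS^{n+2}$. Statement (i) now follows from \eqref{coef}.

By (i), $V$, $q$, $b_i$ and $(1-\sigma)^{-1}$ have weight $0$. Both $\sigma$ and $\epsilon$ have weight $1$. Suppose that the terms of $\alpha$ and $\beta$ constructed so far have weight $1$. Then $D$ preserves weights, $A_1$ has weight $2$, and $A_2$ has weight $1$. Every term of \eqref{R1} has weight $1$, and every term of \eqref{R2} has weight $0$. The next terms of $\beta$ and $\alpha$ thus have weight $1$. This proves (ii), and shows that $R_1$ and $R_2$ have weights $1$ and $0$.

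The first bound in (iii) holds because $\alpha,\beta\in\cS^1_\epsilon$ are divisible by $\epsilon$. For the second, divisibility by $\epsilon^N$ gives
\[
|R_2-R_2^0|+\omega|R_1-R_1^0|\le Cz^n\zeta^{-N}(1+\omega z)\le Cz^n\zeta^{1-N}.
\]
The smooth parts contribute $O(\omega\epsilon^N)$. They obey the same bound, since $N\ge n+1$. For $z\ge z_0$ all the coefficients are smooth, and the same argument applies.
\end{proof}

\section{Solutions from the center and from the surface}

For a real solution and real $\omega$, define the complex amplitudes
\[
X=\omega^{-1}u_s+iu,\qquad Z=\Pi+i\omega\Psi .
\]
They describe the sound wave and the gravitational wave, respectively. Their values at $x_1$ determine the solution.

\subsection{Regular solutions}

For a regular solution, Lemma \ref{lem:dec} shows that $\Psi=O(x^{\ell+1})$ and $\Pi=O(x^\ell)$. Put
\[
c_u=\lim_{x\to0}\frac{u}{\jmath_{\ell+1/2}(s)},\qquad c_\Psi=\lim_{x\to0}\frac{\Psi}{\jmath_{\ell+1/2}(x)}.
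\]
These numbers are related to the leading coefficients of $F$ and $S$ by an invertible triangular matrix, so they also parametrize the regular solutions. Let
\[
\theta_1=\omega s_1-\ell\pi/2,\qquad \theta_2=\omega x_1-\ell\pi/2.
\]

\begin{lemma}\label{lem:center}
For $\omega\in\Sigma$, a regular solution satisfies, at $x=x_1$,
\begin{align*}
(\omega^{-1}u_s,\ u)&=c_u(\cos\theta_1,\sin\theta_1)+O\bigl(|c_u/\omega|+|c_\Psi|\bigr),\\
(\omega^{-1}\Pi,\ \Psi)&=c_\Psi(\cos\theta_2,\sin\theta_2)+O\bigl(|c_\Psi/\omega|+|\epsilon^Nc_u|\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Let $N_u=\|u,u_s\|_{\ell+1/2}$ and $N_\Psi=\|\Psi,\Pi\|_{\ell+1/2}$ on $(0,x_1]$, where $s\asymp x$. Since $b_4=O(x)$, we have $|\Xi|\le C|\omega|\dd^{\ell+1}N_\Psi$. Lemma \ref{lem:bessel} therefore applies to \eqref{dec} with
\[
E\le C\bigl(N_\Psi/|\omega|+|\epsilon|^NN_u\bigr).
\]
The right-hand side of \eqref{u} equals $W^{-1}[\Xi+(\hat b_1-b_1)F+(\hat b_2-b_2)F']$. Here $\hat b_1-b_1=O(|\epsilon|)$ and $\hat b_2-b_2=O(|\epsilon|x)$. By \eqref{U}, Lemma \ref{lem:bessel} applies to \eqref{u} with
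\[
E\le C\bigl(N_u/|\omega|+N_\Psi\bigr).
\]
For large $\omega_0$, the two estimates give $N_u\le C(|c_u|+|c_\Psi|)$ and $N_\Psi\le C(|c_\Psi|+|\epsilon^Nc_u|)$. Substitute these bounds back and evaluate at $x_1$.
\end{proof}

\subsection{The surface solution}

Normalize the surface solution by $u/\jmath_\mu(\tau)\to1$ as $\tau\to0$.

\begin{lemma}\label{lem:surface}
For $\omega\in\Sigma$, the normalized surface solution satisfies, on $[x_1,T)$,
\begin{equation}\label{sest}
\|u-\jmath_\mu,\ u_\tau-\partial_\tau\jmath_\mu\|_\mu\le\frac C{|\omega|},\qquad |\omega S|+|S'|\le C\int_0^z|F|\,dz .
\end{equation}
\end{lemma}
\begin{proof}
The second estimate follows from \eqref{S} and the zero Cauchy data of $S$. Condition \eqref{surf} makes $N_u=\|u,u_\tau\|_\mu$ finite. The function $W\dd^{\mu+1/2}$ is comparable to an increasing function of $\tau$. Hence the right-hand side of \eqref{u} is at most $CN_u\dd^{\mu+1/2}$. Lemma \ref{lem:bessel} applies with $E\le CN_u/|\omega|$. It gives first $N_u\le C$ and then \eqref{sest}.
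\end{proof}

The next lemma computes the gravitational wave carried by this solution. Set
\[
\eta=\omega^{-3n-5/2}\ \text{ in Case I},\qquad \eta=\omega^{-1}\ \text{ in Case II}.
\]

\begin{lemma}\label{lem:emission}
There is a real, analytic, nowhere vanishing function $G$ on $I$ such that the normalized surface solution satisfies
\begin{equation}\label{emission}
Z(x_1)=G(h_c)\,\eta\,e^{-i\omega z_1}(1+o(1))
\end{equation}
as $\omega\to\infty$ through real values, uniformly on $I$.
\end{lemma}
\begin{proof}
Wherever $x\ge x_1$ and $\alpha,\beta=O(\epsilon)$, equations \eqref{dec} give
\begin{equation}\label{transport}
|Z'-i\omega Z|\le C\omega^{-1}|Z|+(|R_2|+\omega|R_1|)|F|.
\end{equation}

In Case II this holds up to the surface. There $F=S=S'=0$ and $F'=-\omega W/\sqrt\sigma$. By \eqref{new} and the formula for $\beta_1$,
\[
Z(T)=G\omega^{-1}+O(\omega^{-2}),\qquad G=-\frac{\sqrt\sigma\,Wq}{1-\sigma}\Big|_{x=T}.
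\]
Admissibility gives $G\ne0$, and \eqref{emission} follows from \eqref{transport} and Gronwall's inequality.

We now treat Case I. Define
\[
f(\zeta)=\zeta^{(n+1)/2}J_{n+1}(2\sqrt\zeta),\qquad c_0=2^{n+1/2}\sqrt\pi\,W_0,\qquad \eta_0=\omega^{-n-1/2},
\]
so that $\eta=\epsilon^{n+1}\eta_0$. By \eqref{edge} and \eqref{sest},
\begin{equation}\label{crude}
|F|+z|F'|\le C\eta_0\zeta^{n+1}\qquad\text{on }[x_1,T).
\end{equation}
Uniformly for bounded $\zeta$, they also give
\begin{equation}\label{profile}
F=c_0\eta_0\bigl(f+o(1)\bigr),\qquad zF_z=c_0\eta_0\bigl(\zeta f_\zeta+o(1)\bigr).
\end{equation}
Fix $\Lambda\ge1$. We first let $\omega\to\infty$ and then $\Lambda\to\infty$. A subscript $\Lambda$ marks the error terms that may depend on $\Lambda$.

\smallskip\noindent\emph{Step 1: the layer $\zeta\le2\Lambda$.}
Define $\Psi^0,\Pi^0,Z^0$ by applying \eqref{new}, with the smooth coefficients, to the actual solution $(S,F)$. This solution satisfies the smooth versions of \eqref{S} and \eqref{F} with the additional sources
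\begin{align*}
e_S&=(q-q^0)F+(V-V^0)S,\\
e_F&=(\sigma^0-\sigma)F''+(b_1-b_1^0)F+(b_2-b_2^0)F'+(b_3-b_3^0)S+(b_4-b_4^0)S'.
\end{align*}
The computation leading to \eqref{dec} therefore gives
\[
(Z^0)'=O(\omega|Z^0|)+(R_2^0+i\omega R_1^0)F+e_S+(\beta^0+i\omega\epsilon\alpha^0)e_F,
\]
and $Z^0\to0$ as $z\to0$.

In the layer, \eqref{F}, \eqref{sest} and \eqref{crude} show that $F'$ and $\sigma F''$ are $O_\Lambda(\omega^2\eta_0)$, while $S$ and $S'$ are $O_\Lambda(\epsilon\eta_0)$. By Lemma \ref{lem:weights}(i),
\[
e_S=q_*z^nF+O_\Lambda(\epsilon z^n\eta_0),\qquad e_F=O_\Lambda(z^n\eta_0).
\]
Also $\alpha^0,\beta^0=O(\epsilon)$ and $R_i^0=O(\epsilon^N)$, and the layer has length $O_\Lambda(\epsilon)$. Integrating from the surface and using \eqref{profile}, we find
\begin{equation}\label{inner}
Z^0=-q_*\kappa^{n+1}c_0\,\eta\int_0^\zeta y^nf(y)\,dy+o_\Lambda(\eta).
\end{equation}

\smallskip\noindent\emph{Step 2: the overlap $\Lambda\le\zeta\le2\Lambda$.}
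By Lemma \ref{lem:weights}(ii), the imaginary part of $Z-Z^0$ is $O_\Lambda(\eta/\omega)$. Its real part is
\[
(A_2-A_2^0)F+(\sigma\beta-\sigma^0\beta^0)F',
\]
and the two coefficients belong to $\cS^{n+1}_\epsilon$ and $\cS^{n+2}_\epsilon$. Hence \eqref{profile} gives
\begin{equation}\label{overlap}
Z-Z^0=\eta\bigl[\gamma_0(\zeta)f+\gamma_1(\zeta)\zeta f_\zeta\bigr]+o_\Lambda(\eta).
\end{equation}
The functions $\gamma_i$ may depend on $\omega$, but $|(\zeta\partial_\zeta)^k\gamma_i|\le C_k\zeta^{n+1}$ with constants independent of $\omega$ and $\Lambda$. In particular, $Z=O_\Lambda(\eta)$ on the overlap.

\smallskip\noindent\emph{Step 3: the region $\zeta\ge\Lambda$.}
Lemma \ref{lem:weights}(iii) and \eqref{crude} bound the integral of the source term in \eqref{transport} by
\[
C\eta\int_\Lambda^\infty\zeta^{2n+2-N}d\zeta\le C\eta/\Lambda .
\]
Since $\omega z=o_\Lambda(1)$ on the overlap, it follows that
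\begin{equation}\label{outer}
e^{i\omega z_1}Z(x_1)=Z|_\zeta+O(\eta/\Lambda)+o_\Lambda(\eta),\qquad \Lambda\le\zeta\le2\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 4: averaging over the overlap.}
Choose $\psi\in C_c^\infty(1,2)$ with integral one, and put $\phi(y)=\int_y^\infty\psi$. Average \eqref{outer} against $\Lambda^{-1}\psi(\zeta/\Lambda)\,d\zeta$. For $\zeta\ge1$, both $f$ and $\zeta f_\zeta$ are sums of $e^{\pm2i\sqrt\zeta}$ times symbols of finite order. Repeated integration by parts shows that the average of the bracket in \eqref{overlap} is $O(1/\Lambda)$, uniformly in $\omega$. With \eqref{inner}, this gives
\begin{equation}\label{avg}
\eta^{-1}e^{i\omega z_1}Z(x_1)=-q_*\kappa^{n+1}c_0\int_0^\infty\phi(\zeta/\Lambda)\zeta^nf\,d\zeta+O(1/\Lambda)+o_\Lambda(1).
\end{equation}

It remains to evaluate the integral. The same integration by parts, on dyadic intervals, shows that
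\[
\lim_{\Lambda\to\infty}\int_0^\infty\phi(\zeta/\Lambda)\zeta^af\,d\zeta
\]
exists locally uniformly in the half-plane $\operatorname{Re}a>-n-2$. The limit is therefore holomorphic there. In the nonempty strip $-n-2<\operatorname{Re}a<-n/2-5/4$, the integral converges absolutely without the cutoff. Weber's formula \cite[\S13.24]{Watson} gives it the value $\Gamma(a+n+2)/\Gamma(-a)$, and this identity extends to the whole half-plane. Taking $a=n$ in \eqref{avg} proves \eqref{emission} with
\begin{equation}\label{G}
G=-q_*\kappa^{n+1}c_0\,\frac{\Gamma(2n+2)}{\Gamma(-n)}.
\end{equation}
This is nonzero because $n$ is not an integer.
\end{proof}

\section{Zeros of the matching map}

\subsection{Existence of nonradiating modes}

Define the phases
\[
\Phi_1=\omega T_s-\frac{\ell\pi}2-\phi_0,\qquad \Phi_2=\omega T-\frac{\ell\pi}2,\qquad\text{where }\ \phi_0=\frac{\mu\pi}2-\frac\pi4 .
\]

\begin{lemma}\label{lem:map}
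For large $\omega_0$ there is a continuous map $\cP=(\cP_1,\cP_2):[\omega_0,\infty)\times I\to\mathbb R^2$ which vanishes exactly when the star $h_c$ has a nonradiating mode of degree $\ell$ and frequency $\omega$. Uniformly on $I$,
\begin{equation}\label{P}
\cP=(\sin\Phi_1,\ \sin\Phi_2)+o(1),\qquad\omega\to\infty .
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:reduce} and \ref{lem:spaces}, a mode exists exactly when some real regular solution has the same $X(x_1)$ and $Z(x_1)$ as the normalized surface solution. For the latter, Lemma \ref{lem:surface} gives
\[
X(x_1)=-e^{-i(\omega\tau_1-\phi_0)}+O(1/\omega),
\]
and $Z(x_1)$ is given by \eqref{emission}. For the regular solution we use Lemma \ref{lem:center}.

Multiply the equation for $X$ by $-e^{-i\theta_1}$ and the equation for $Z$ by $e^{-i\theta_2}/(G\eta)$. In terms of the real unknown $\mathbf c=(-c_u,\ \omega c_\Psi/(G\eta))$, they become
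\[
(\mathrm{Id}+\mathbf E)\,\mathbf c=\mathbf e,\qquad \mathbf e=(e^{-i\Phi_1},e^{-i\Phi_2})+o(1).
\]
The complex matrix $\mathbf E$ and the vector $\mathbf e$ are continuous in $(\omega,h_c)$. The diagonal entries of $\mathbf E$ are $O(1/\omega)$, and the other two entries are $O(\eta/\omega)$ and $O(\omega\epsilon^N/\eta)$. All of them tend to zero, because $N\ge2n+4$.

The real part of the system thus determines $\mathbf c=(\mathrm{Id}+\operatorname{Re}\mathbf E)^{-1}\operatorname{Re}\mathbf e$, which is bounded. The imaginary part is the equation $\cP=0$, where $\cP=\operatorname{Im}(\mathbf E\mathbf c-\mathbf e)$. This map satisfies \eqref{P}.
\end{proof}

We can now prove the main result. Write $\operatorname{osc}_I\vartheta=\max_I\vartheta-\min_I\vartheta$, which is positive by Lemma \ref{lem:times}.

\begin{theorem}\label{thm:main}
Let the equation of state belong to Case I or Case II, let $\ell\ge2$, and let $I$ be admissible. There is $j_0$ with the following property. For every integer $j\ge j_0$, at least
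\[
j\operatorname{osc}_I\vartheta-2
\]
distinct values $h_c\in I$ give stars that have a nonradiating mode of degree $\ell$ with $|\Phi_1-j\pi|<\pi/6$. In each of these modes, $\xi(R)\ne0$.

Conversely, along any sequence of nonradiating modes of degree $\ell$ with $h_c\in I$ and $\omega\to\infty$, both $\sin\Phi_1$ and $\sin\Phi_2$ tend to zero.
\end{theorem}
\begin{proof}
The converse follows from \eqref{P}. For existence, use $\theta=\Phi_1-j\pi$ as a coordinate in place of $\omega$. Then
\begin{equation}\label{phase}
\Phi_2=\pi\varphi_j(h_c)+\vartheta\theta,\qquad \varphi_j=\Bigl(j+\frac\ell2+\frac{\phi_0}\pi\Bigr)\vartheta-\frac\ell2 .
\end{equation}
The interval $\varphi_j(I)$ has length at least $j\operatorname{osc}_I\vartheta$. It therefore contains $[k-\frac12,k+\frac12]$ for at least $j\operatorname{osc}_I\vartheta-2$ integers $k$. For each such $k$, choose $h^\pm\in I$ such that $\varphi_j(h^\pm)=k\pm\frac12$ and $|\varphi_j-k|<\frac12$ strictly between $h^-$ and $h^+$. Different values of $k$ give disjoint open intervals.

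Consider the rectangle in which $|\theta|\le\pi/6$ and $h_c$ lies between $h^-$ and $h^+$. On its sides, \eqref{P} and \eqref{phase} give
\[
(-1)^j\cP_1=\pm\tfrac12+o(1)\ \text{ at }\theta=\pm\pi/6,\qquad (-1)^k\cP_2=\pm\cos(\vartheta\theta)+o(1)\ \text{ at }h_c=h^\pm .
\]
Here $\cos(\vartheta\theta)\ge\sqrt3/2$, and the errors tend to zero as $j\to\infty$, uniformly in $k$. Thus, for large $j$, each component of $\cP$ has strictly opposite signs on one pair of opposite sides. By the Poincar\'e--Miranda theorem \cite{Miranda}, such a continuous map has a zero inside the rectangle. Lemma \ref{lem:map} gives the mode, and Lemma \ref{lem:spaces} gives $\xi(R)\ne0$.
\end{proof}

\begin{corollary}\label{cor:dense}
For each $\ell\ge2$, the central enthalpies of the stars that have a nonradiating mode of degree $\ell$ are dense in $(0,\bar h)$.
\end{corollary}
\begin{proof}
Every open interval contains an admissible interval, and Theorem \ref{thm:main} applies to it.
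\end{proof}

\begin{remark}
For these stars, the linearized Einstein--Euler system has a time-periodic, nonstationary solution of degree $\ell$ that is supported in the star. Linear perturbations therefore need not decay, even locally and with the degrees $\ell=0,1$ excluded. Since the set of such stars is dense, it meets every interval of radially stable equilibria.
\end{remark}

\subsection{Discreteness at high frequency}

\begin{theorem}\label{thm:discrete}
Under the hypotheses of Theorem \ref{thm:main}, there is $\omega_1$ such that, for every $\omega_2>\omega_1$, only finitely many pairs $(\omega,h_c)\in[\omega_1,\omega_2]\times I$ carry a nonradiating mode of degree $\ell$.
\end{theorem}
\begin{proof}
The map $\cP$ is real-analytic, by Lemma \ref{lem:spaces} and the analytic dependence of the background on $h_c$. We claim that $\cP_1$ extends holomorphically to $\omega\in\Sigma$, with a bound that is uniform on $I$.

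The real part of the system in Lemma \ref{lem:map} selects the regular solution for which the two numbers
\[
\omega^{-1}u_s\cos\theta_1+u\sin\theta_1,\qquad \omega^{-1}\Pi\cos\theta_2+\Psi\sin\theta_2
\]
at $x_1$ agree with those of the surface solution. Up to sign, $\cP_1$ is then the difference between the two values of $u\cos\theta_1-\omega^{-1}u_s\sin\theta_1$. This description makes sense for $\omega\in\Sigma$. By Lemmas \ref{lem:center} and \ref{lem:surface}, the linear system for $(c_u,c_\Psi)$ has matrix
\[
\begin{pmatrix}1+o(1)&O(1)\\ o(1)&1+o(1)\end{pmatrix}
\]
and a bounded right-hand side. The claim follows.

Thus $\cP_1-\sin\Phi_1$ is bounded on $\Sigma$ and tends to zero along the real axis. Montel's theorem and the identity theorem imply that its derivative in $\omega$ also tends to zero there, uniformly on $I$. For each large $j$, the equation $\cP_1=0$ therefore has exactly one root $\omega^{(j)}(h_c)$ with $|\Phi_1-j\pi|\le\pi/6$, and this root is simple. By the implicit function theorem it is analytic in $h_c$. By \eqref{P}, there are no other large real roots.

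The function $h_c\mapsto\cP_2(\omega^{(j)}(h_c),h_c)$ is analytic on $I$. By \eqref{P} and \eqref{phase}, it equals $\sin(\pi\varphi_j)+o(1)$, so it is not identically zero for large $j$. It therefore has finitely many zeros. Only finitely many values of $j$ are relevant to $[\omega_1,\omega_2]$.
\end{proof}

\begin{corollary}
For all $h_c$ outside a countable subset of $(0,\bar h)$, the star has at most finitely many nonradiating frequencies in each degree $\ell\ge2$.
\end{corollary}
\begin{proof}
Apart from a discrete set, $(0,\bar h)$ is covered by countably many admissible intervals. By Theorem \ref{thm:discrete}, all $h_c$ outside a countable set have a bounded set of nonradiating frequencies for each $\ell$.

For fixed $h_c$ and $\ell$, these frequencies are the positive $\omega$ at which the Cauchy data of the three basic solutions of Lemma \ref{lem:spaces} are linearly dependent. They are thus common zeros of entire functions. By \eqref{P}, these functions do not all vanish identically. A bounded set of such zeros is finite.
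\end{proof}

\section{Examples}

\subsection{The ideal neutron gas}
For the equation of state of Oppenheimer and Volkoff \cite{OV},
\[
p=k_0\int_0^{y}\frac{k^4\,dk}{\sqrt{1+k^2}},\qquad y^2=e^{2h}-1,\qquad \sigma=\frac{y^2}{3(1+y^2)},
\]
where $k_0>0$. This is Case I with $n=3/2$ and $\bar h=\infty$. For every $\ell\ge2$, nonradiating modes occur at a dense set of central densities, on both sides of the maximum mass.

\subsection{Polytropes}
If $p=k_0\rho^{1+1/n}$, then $p=k_0^{-n}(e^{h/(n+1)}-1)^{n+1}$, which has the form \eqref{eos}. The results apply for $0<n<3$ with $n\ne1,2$, throughout the range in which the central sound speed is below the speed of light.

\subsection{Stars with positive surface density}
Choose a surface density $\rho_0>0$ and a nonconstant analytic function $\sigma(h)$ with values in $(0,1)$ and $\sigma(0)\ne3/5$. The equations $p_h=\rho+p$ and $\rho_h=(\rho+p)/\sigma$, with $p(0)=0$ and $\rho(0)=\rho_0$, define an equation of state in Case II.

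\section{Conclusion and future work}

Gravitational radiation does not damp every nonradial pulsation of a relativistic star. For the equations of state considered here, exactly nonradiating modes exist in every degree $\ell\ge2$ at a dense set of central densities. At high frequency they are isolated, and their locations are governed by the travel times of sound and light.

Our arguments leave the following questions open.
\begin{itemize}
\item The coefficient \eqref{G} vanishes when $n$ is a positive integer. In particular, we do not decide whether the minima computed in \cite{AK} for $n=1$ are exact zeros. Liquid stars with constant sound speed are also excluded, because $\vartheta$ is then constant.
\item We give no numerical bound for $j_0$, and so make no claim about the lowest overtones.
\item The results concern the linearized equations. Nonlinear terms generate further harmonics, and their effect on these modes remains to be determined.
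\end{itemize}

\end{document}
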